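# Worldline instantons at large charge beyond leading order in 1/N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the large-order behavior of the first $1/N$ correction to the large-charge expansion of the critical $O(2N)$ model in three dimensions. The coefficients grow like $(2n)!$ and exceed the leading-order ones by a factor linear in $n$, whose slope and intercept we obtain as explicit integrals. This confirms the conjectured worldline-instanton form of the growth at this order and fixes all three of its constants. The mass of the particle on the worldline is not protected: it is a static screening mass, strictly larger than the chemical potential.

## 1 Introduction

The lowest operator of large charge $Q$ in the critical $O(2N)$ model is described by a conformal superfluid [1,2]. Its dimension has the expansion

$$
\Delta(Q)\sim Q^{3/2}\sum_{n\ge0}f_nQ^{-n}+(\text{integer powers of }Q). \tag{1.1}
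$$

The effective theory does not determine the $f_n$. They can be computed in the limit $N\to\infty$ at fixed $\hat q=Q/2N$ [3,4], where

$$
f_n=(2N)^{n-1/2}\Big[f_n^{(0)}+\frac{f_n^{(1)}}{2N}+\dots\Big].
$$

Dondi, Kalogerakis, Orlando and Reffert [5] showed that $f_n^{(0)}$ grows like $(2n)!$, and traced this growth to a free particle of mass $\mu$, the chemical potential, circling the sphere. They conjectured that for every $N$ the leading non-perturbative term has the form

$$
C_1\,Q^{\kappa_1}e^{-3\pi\varpi f_0\sqrt Q}, \tag{1.2}
$$

where $\varpi\mu$ is the mass of the particle. For $N>1$ they further suggested that $\varpi=1$, because the gap of the gapped Goldstone boson is fixed by symmetry [6].

Related analyses exist for other double-scaling limits [7], for the Nambu–Jona-Lasinio model at leading order in $N$ [8], and for $\mathcal N=2$ SQCD [9]. In the $O(2N)$ model, Dondi and Sberveglieri [10] expressed the $1/N$ correction as a functional determinant and extracted its first few coefficients numerically. To our knowledge its large-order behavior has not been determined. This is the first order at which the particle on the worldline interacts.

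Here we derive this behavior from the determinant, without assuming a worldline picture. For any $\varepsilon>0$ we find

$$
\boxed{\;\frac{f_n^{(1)}}{f_n^{(0)}}=-\Big(n-\frac32\Big)\big(\sigma_0+3f_0^{(1)}\big)-2-\frac{\sigma_2}{2}+O(n^{-1/2+\varepsilon})\;} \tag{1.3}
$$

The number $f_0^{(1)}=-0.0353\ldots$ is known from [10]. The constants $\sigma_0\approx0.23$ and $\sigma_2\approx0.19$ are the manifestly positive integrals (2.13) and (2.14). Equation (1.3) has the form predicted by (1.2), with

$$
\varpi=1+\frac{\sigma_0}{4N}+\dots\approx1+\frac{0.057}{N}.
$$

The general conjecture therefore passes this test, while $\varpi=1$ fails.

The paper is organized as follows. Section 2 derives the large-order behavior of the grand potential, and Section 3 interprets it. Section 4 passes to the conformal dimension and compares with (1.2). We conclude in Section 5. The error estimates are in the appendices, which treat the bubble diagram (A), the logarithm in the determinant (B), its linear term (C) and the integer powers of $Q$ (D).

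## 2 Asymptotics of the grand potential

### 2.1 The determinant

We work on $\mathbb R\times S^2$ with radius $r$ and set

$$
m^2=\mu^2-\frac1{4r^2},\qquad z=\frac1{(mr)^2},\qquad \nu=\ell+\tfrac12 .
$$

The dimension is the Legendre transform $\Delta=r(\mu Q-\Omega)$ of the grand potential $\Omega=2N\Omega^{(0)}+\Omega^{(1)}+\dots$. At leading order [3,5],

$$
\Omega^{(0)}\sim r^2m^3\sum_n\Omega^{(0)}_nz^n,\qquad
\Omega_n^{(0)}=\frac{\eta(2n)\,\Gamma(n+\frac12)\Gamma(n-\frac32)}{2\pi^{2n+1}}, \tag{2.1}
$$

where $\eta$ is the Dirichlet eta function.

Let $G$ be the propagator $(\omega^2+\nu^2/r^2+m^2)^{-1}$, and let $\Pi(\omega,\ell)$ be the harmonic transform of $G^2/2$. By the gap equation, the condensate $\Phi^2$ is minus the regular part of $G$ at coincident points. Our input is Eq. (3.24) of [10], which reads

$$
\Omega^{(1)}=-2\Omega^{(0)}-\frac12\int\frac{d\omega}{2\pi}\sum_\ell(2\ell+1)\log\frac{\mathcal D}{\Pi|_{m=0}}, \tag{2.2}
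$$

$$
\mathcal D=K\Phi^2+(K^2+4\mu^2\omega^2)\,\Pi,\qquad K=\omega^2+\frac{\ell(\ell+1)}{r^2}.
$$

It is regulated by a cutoff on $\omega^2+\nu^2/r^2$. The only divergence is linear, and it is dropped when the theory is tuned to criticality [10].

### 2.2 The curvature expansion

From now on $m=1$, and a subscript $n$ denotes the coefficient of $z^n$. We write $P=(\omega,p)$ with $p=\nu/r$. Positions are $x=(\tau,x_1,x_2)$, and $\theta=(x_1^2+x_2^2)^{1/2}$ is the geodesic distance on the sphere.

**Propagator and bubble.** Define

$$
J(u)=\Big(\frac{\sqrt z\,u}{\sin\sqrt z\,u}\Big)^{1/2},\qquad
\mathcal J(\phi,\theta)=J\Big(\frac{\phi+\theta}2\Big)J\Big(\frac{\phi-\theta}2\Big).
$$

At frequency $\omega$ the propagator is $\gamma=P_{-1/2+irE}(-\cos\frac\theta r)/(4\cosh\pi rE)$, with $E=\sqrt{1+\omega^2}$. The Mehler–Dirichlet integral for the Legendre function and Watson's lemma give

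$$
\gamma_n(E,\theta)=\frac1{2\pi}\int_\theta^\infty\frac{d\phi\;e^{-E\phi}}{\sqrt{\phi^2-\theta^2}}\,\mathcal J_n(\phi,\theta),\qquad
G_n=\int\frac{d\omega}{2\pi}e^{i\omega\tau}\gamma_n . \tag{2.3}
$$

The same integral, applied to $P_\ell$, turns the harmonic transform into a flat Fourier transform:

$$
\Pi(P)\sim\frac12\int d^3x\;e^{i(\omega\tau+px_1)}\,w\,G^2,\qquad w=\frac{\mathcal J(\theta,x_1)}{J(\theta)^2}. \tag{2.4}
$$

At $\theta=0$ and for $n\ge1$ we have $\gamma_n=h_nE^{-2n}$ and

$$
h_n=\frac{\eta(2n)\Gamma(2n)}{\pi(2\pi)^{2n}},\qquad
g_n\equiv G_n(0)=-(\Phi^2)_n=\frac{2n-3}{4\pi}\,\Omega_n^{(0)}. \tag{2.5}
$$

The flat-space values are $G_0=e^{-|x|}/4\pi|x|$, $(\Phi^2)_0=1/4\pi$ and $\Pi_0=A/16\pi$, where

$$
A=\frac{\arctan X}{X},\qquad X^2=\frac{P^2}4 .
$$

**The two series.** We expand (2.2) by regions [11], splitting it smoothly at a scale $1/r\ll\Lambda\ll1$. Below $\Lambda$ we expand $L=\log\mathcal D$ at fixed $(\omega r,\nu)$, with errors controlled by $\Lambda^2$. Above $\Lambda$ we expand at fixed $P$, with errors controlled by $(\Lambda r)^{-2}$, and apply the Euler–Maclaurin formula to the sum over $\ell$.

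The dependence on $\Lambda$ cancels between the two regions, so each contributes its finite part (f.p.). No logarithms of $z$ arise, because the small-$P$ expansions are even in $P$ and the integrals are odd-dimensional. We obtain

$$
\Omega^{(1)}\sim r^2\sum_n\Omega_n^{(1)}z^n-\frac1r\sum_n\beta_nz^n .
$$

The second series is the Casimir energy of the phonon and produces the integer powers in (1.1). The first determines the $f_n^{(1)}$. With $\zeta_k=2\zeta(-2k-1,\frac12)$, its coefficients are

$$
\Omega_n^{(1)}=-2\Omega_n^{(0)}-2\pi\,\text{f.p.}\!\int\!\frac{d^3P}{(2\pi)^3}L_n-\frac1{4\pi}\sum_{k=0}^{n-1}\zeta_k\;\text{f.p.}\!\int\! d\omega\,[p^{2k}]L_{n-1-k}. \tag{2.6}
$$

Here $[p^{2k}]$ extracts a Taylor coefficient, and $d^3P=2\pi p\,dp\,d\omega$.

### 2.3 Large orders

Equation (2.6) contains several competing sources of factorial growth. Appendix B shows that the Euler–Maclaurin sum and all nonlinear terms of the logarithm are subleading:

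$$
\Omega_n^{(1)}=-2\Omega_n^{(0)}-2\pi\,\text{f.p.}\!\int\!\frac{d^3P}{(2\pi)^3}\,D\,(\Pi_n-g_nH)+O(g_nn^{-3/2+\varepsilon}). \tag{2.7}
$$

With $c=\omega/|P|$, the flat-space kernels appearing here are

$$
H=\frac{P^2}{P^4+4\omega^2},\qquad D=\frac{P^4+4\omega^2}{\mathcal D_0}=16\pi W,\qquad W=\frac{X^2+c^2}{1+A(X^2+c^2)} . \tag{2.8}
$$

At large $n$ one has $\gamma_n\simeq h_nE^{-2n}I_0(E\theta)$, and the weight $E^{-2n}$ has $\langle\omega^2\rangle=1/(2n-3)$. This leads to the approximation of $G_n$ by

$$
G_n^\infty=g_n\Big[1+\frac1{2n-3}\frac{\partial}{\partial\omega'^2}\Big]\cos(\omega'\tau)\,I_0\big(\sqrt{1+\omega'^2}\,\theta\big)\Big|_{\omega'=0}. \tag{2.9}
$$

Appendix C shows that, within the error of (2.7), $\Pi_n$ can be replaced by the Fourier transform of $G_0G_n^\infty$.

To evaluate the result, take $\omega'^2=-\hat k_0^2$, where $\hat k$ is a real unit vector. The function differentiated in (2.9) is then the azimuthal average of $\cosh(\hat k\cdot x)$. The transform of $G_0\cosh(\hat k\cdot x)$ is $P^2/(P^4+4(\hat k\cdot P)^2)$, so we need

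$$
\sigma(\omega'^2)=\int\frac{d^3P}{(2\pi)^3}\,D\Big[\frac{P^2}{P^4+4(\hat k\cdot P)^2}-H\Big]=\sigma_0+\sigma_2\,\omega'^2+\dots \tag{2.10}
$$

The derivative in (2.9) commutes with this integral, since $D$ falls off like $|x|^{-3}$ in position space. The integral in (2.7) becomes $g_n[\sigma_0+\sigma_2/(2n-3)]$, and (2.5) gives

$$
\frac{\Omega_n^{(1)}}{\Omega_n^{(0)}}=-\Big(n-\frac32\Big)\sigma_0-2-\frac{\sigma_2}2+O(n^{-1/2+\varepsilon}). \tag{2.11}
$$

**The constants.** At $\hat k_0=0$, the azimuthal integration in (2.10) yields

$$
\sigma_0=\frac{16}\pi\int_0^\infty\! dX\int_0^1\!dc\;W\Big[\frac{X}{\sqrt{1+X^2-c^2}}-\frac{X^2}{X^2+c^2}\Big]. \tag{2.12}
$$

The bracket integrates to zero over $c$, so we can integrate by parts without boundary terms:

$$
\sigma_0=\frac{32}\pi\int_0^\infty\! dX\int_0^1\!dc\;Xc\;\frac{\arctan\frac cX-\arctan\frac c{\sqrt{1+X^2-c^2}}}{[1+A(X^2+c^2)]^2}>0. \tag{2.13}
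$$

Next, $-2\sigma_2$ is the Laplacian of $\sigma$ on the sphere of directions $\hat k$, evaluated on the equator. The kernel in (2.10) depends on $\hat k$ only through $\hat k\cdot P$, so the Laplacian can be moved onto $W$. One integration by parts gives

$$
\sigma_2=\frac{16}\pi\int_0^\infty\! dX\int_0^1\!dc\;\frac{Xc^2(1-c^2)}{(1+X^2-c^2)^{3/2}\,[1+A(X^2+c^2)]^2}>0. \tag{2.14}
$$

The $c$-integrals are elementary. Put $b_1^2=X^2+1/A$, $b_2^2=1+X^2+b_1^2$ and $U=b_2/(b_1X)$. Then $\sigma_i=\frac{16}\pi\int_0^\infty F_i\,dX$, with

$$
F_0=\frac XA\arctan\frac1X-\frac{X^2}{Ab_1}\arctan\frac1{b_1}-\frac{X\arctan U}{A^2b_1b_2},\qquad
F_2=\frac{X\big[(1+3/U^2)\arctan U-3/U\big]}{2A^2b_1b_2^3}.
$$

At $X=\tan(k\pi/16)$ the values, evaluated by hand, are:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $(1+X^2)F_0$ | .0520 | .0585 | .0476 | .0324 | .0186 | .0083 | .0021 |
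| $(1+X^2)F_2$ | .0373 | .0480 | .0429 | .0309 | .0183 | .0083 | .0021 |

Both rows vanish at $k=0$ and $k=8$. Simpson's rule gives $\sigma_0\approx0.23$ and $\sigma_2\approx0.19$. None of our analytic statements depends on these estimates.

## 3 The dressed worldline

The $2N-2$ fields orthogonal to the condensate describe the type II and gapped Goldstone bosons. At order $1/N$ they exchange the Hubbard–Stratonovich field, whose propagator is $-D/2N$. Their flat-space self-energy is $\Sigma(k)/2N$, where

$$
\Sigma(k)=\int\frac{d^3P}{(2\pi)^3}\frac{D(P)}{(k+P)^2+1}+\text{const}.
$$

Symmetry places a pole at imaginary frequency $i\mu$ and zero spatial momentum [6], and this fixes the constant. The function (2.10) is then precisely $\Sigma(i\hat k)$. Restoring units, the mass shell near zero frequency is

$$
\Big(1+\frac{\sigma_2}{2N}\Big)\omega^2+p^2+M^2=0,\qquad M=\mu\Big(1+\frac{\sigma_0}{4N}\Big). \tag{3.1}
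$$

Consider $2N-2$ free fields with this dispersion relation. By (2.1), their zero-point energy has the coefficients

$$
(2N-2)\Big(1-\frac{\sigma_2}{4N}\Big)\Big(\frac M\mu\Big)^{3-2n}\Omega_n^{(0)} .
$$

Expanding in $1/N$ reproduces every term of (2.11). This parallels Lüscher's relation between finite-size corrections and infinite-volume on-shell data [12]. Here the on-shell data control the divergence of a series.

It also explains why symmetry does not protect the instanton action. The gap governs propagation in time, whereas the instanton extends in space and is governed by the screening mass $M$. The two would coincide in a Lorentz-invariant state. In the superfluid, $W$ increases with $c^2$, and (2.13) shows that this makes $M$ larger than $\mu$.

## 4 Conformal dimensions and finite N

**The Legendre transform.** The leading-order charge is $\hat q=R(z)/z$, where

$$
R(z)=\sqrt{1+z/4}\,\sum_n(3-2n)\Omega_n^{(0)}z^n=1+\frac z{12}-\frac{z^2}{60}+\dots
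$$

The leading term of $\Delta$ obeys $d\Delta/dQ=r\mu$. The next term is $-r\Omega^{(1)}$, evaluated at the leading-order $\mu(\hat q)$. With $T(z)=\sum_j(3-2j)\Omega_j^{(1)}z^j$, Lagrange inversion gives

$$
f_n^{(0)}=\frac{2\,[z^n]\,R^{\,n-1/2}(1+z/4)^{-1/2}}{(2n-1)(2n-3)},\qquad
f_n^{(1)}=\frac{[z^n]\,R^{\,n-3/2}\,T}{2n-3}. \tag{4.1}
$$

The first formula reproduces the known values $\frac23,\frac16,-\frac7{720}$.

Expand the powers of $R$ binomially. By the convolution bound (B.1), each additional factor of $R-1$ costs $O(1/n)$, and the sum over these factors converges uniformly. Both $R_{n-1}/R_n$ and $T_{n-1}/T_n$ equal $\pi^2/n^2+O(n^{-3})$. Hence

$$
(2n-3)f_n^{(0)}=R_n\Big(1+\frac{\pi^2}{12n}+O(n^{-2})\Big),
$$

$$
(2n-3)f_n^{(1)}=\Big[T_n+\Big(n-\frac32\Big)T_0R_n\Big]\Big(1+\frac{\pi^2}{12n}\Big)+O(R_n/n).
$$

Taking the ratio, and using (2.11) and $T_0=-3f_0^{(1)}$, we obtain (1.3). We also find

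$$
f_n^{(0)}\simeq-\frac{\Gamma(2n-\frac32)}{\pi^2(2\pi)^{2n-3/2}} .
$$

**The constants of the conjecture.** If (1.2) is the leading imaginary part of a lateral Borel sum, the corresponding growth is

$$
|f_n|\simeq\frac{2C_1}\pi\,\frac{\Gamma(2n+2\kappa_1-3)}{(3\pi\varpi f_0)^{2n+2\kappa_1-3}} . \tag{4.2}
$$

We compare this with (1.3) order by order in $1/N$. The comparison presupposes that the conjectured form (4.2) can be expanded in $1/N$. The result (1.3) does not.

Shifts of $\varpi f_0$, $\kappa_1$ and $C_1$ are distinguished by their terms proportional to $n$, $\log n$ and $1$. The term $3f_0^{(1)}$ in (1.3) is exactly the shift of $f_0$, and there is no logarithm. Through relative order $1/N$ we conclude that

$$
\varpi=1+\frac{\sigma_0}{4N},\qquad \kappa_1=\frac34,\qquad
C_1=\frac{2N-2-\sigma_2/2}{2\pi}\Big(\frac{3\varpi f_0}2\Big)^{3/2}. \tag{4.3}
$$

The integer powers in (1.1) do not change these values. To affect $C_1$, the $\beta_n$ would have to grow like $\Gamma(2n+\frac32)/(2\pi)^{2n}$. Appendix D shows that

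$$
\beta_n=O\Big(\frac{\Gamma(2n+\frac12)\log^2n}{(2\pi)^{2n}}\Big), \tag{4.4}
$$

and Lagrange inversion preserves this bound. In particular, the Borel transform of the complete next-to-leading series in $\hat q^{-1/2}$ has radius of convergence exactly $2\pi$.

## 5 Conclusions and outlook

We have determined the large-order behavior of the large-charge expansion at next-to-leading order in $1/N$. It is governed by the worldline instanton of [5], dressed by its flat-space self-energy. The power of $Q$ multiplying the exponential is unchanged, while the action and the normalization receive the corrections (4.3).

Our analysis concerns the leading Borel singularity at this order in $1/N$. We have not treated multiple windings or Borel summability, and the conjecture at finite $N$ remains open. The result suggests a sharper version of it for $N>1$: $\varpi\mu$ should be the inverse spatial correlation length of the fields orthogonal to the condensate. This quantity could be measured on the lattice without knowledge of any high-order coefficient.

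## A The bubble at large order

The symbol $\lesssim$ hides constants independent of $n$ and $P$. We use

$$
\langle P\rangle=1+|P|,\qquad M_n=n\,g_n\log^2(n+1),\qquad M_0=1,\qquad
\delta_n=\min\Big\{1,\frac{1+1/|\mathrm{Re}\,\omega|}{\sqrt n}\Big\}.
$$

Note that $g_n$ is of order $\Gamma(2n-\frac12)/(2\pi)^{2n}$. Let $|\mathrm{Im}\,\omega|,|\mathrm{Im}\,p|\le\rho\le6/5$ and $\lambda=1-2\rho/3$. We show that for $n\ge1$

$$
\Pi_n(P)=\frac{g_n}{P^2+4}+O\big(M_n\delta_n\lambda^{-2n}\langle P\rangle^{-3}\big). \tag{A.1}
$$

**The kernels.** The series $\log J$ has positive coefficients. Moreover, $J$ is $(1-zu^2/\pi^2)^{-1/2}$ times a function analytic in a larger disc. With $u_\pm=(\phi\pm\theta)/2$ it follows that

$$
0\le\mathcal J_n\lesssim\pi^{-2n}\!\int_0^{\pi/2}\!\! d\alpha\,(u_+^2\cos^2\alpha+u_-^2\sin^2\alpha)^n\lesssim\Big(\frac{u_+}\pi\Big)^{2n}\min\Big\{1,\frac{u_+}{\sqrt{(n+1)\phi\theta}}\Big\}.
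$$

Insert this in (2.3) with $\phi=\theta+t$, and in the definition of $w$, where $J^{-2}$ is entire. Denoting the azimuthal average by a bar, we get

$$
|\gamma_n|\lesssim\int_0^\infty\!\frac{dt\;|e^{-E(\theta+t)}|}{\sqrt{(n+1)\theta t}}\Big(\frac{2\theta+t}{2\pi}\Big)^{2n},\qquad
\overline{|w_n|}\lesssim\frac{(\theta/\pi)^{2n}}{n+1}. \tag{A.2}
$$

**A master integral.** With $S=2\theta+t_1+t_2$, the products $G_aG_bw_c$ lead to

$$
\mathcal M_n(s)=\sum_{a+b+c=n}\int\frac{d\theta\,dt_1dt_2\;e^{-S}}{\theta^s\sqrt{t_1t_2S}}\;\frac{(2\theta+t_1)^{2a}(2\theta+t_2)^{2b}(2\theta)^{2c}}{(2\pi)^{2n}(c+1)\sqrt{(a+1)(b+1)}} .
$$

Let $s=0$ or $\frac12$, and put $t_i=S\xi_i$. The $S$-integral is $\Gamma(2n+\frac32-s)$. The remaining integrand is bounded by

$$
[\xi_1\xi_2(1-\xi_1-\xi_2)]^{-1/2}\,e^{-2(b+c)\xi_1-2(a+c)\xi_2},
$$

whose integral is $\lesssim[(a+c+1)(b+c+1)]^{-1/2}$.

By symmetry we may take $a\ge b$. The terms with $c\le n/2$ have $a\ge n/4$, and they sum to at most a constant times $n^{-1}\sum(b+1)^{-1}(c+1)^{-1}$. The terms with $c>n/2$ sum to $O(1/n)$. Therefore

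$$
\mathcal M_n(s)\lesssim n^{-s}M_n . \tag{A.3}
$$

**Large distances.** Split (2.4) with a smooth function $\chi(\theta)$, equal to $1$ for $\theta\le1$ and to $0$ for $\theta\ge2$. Give the two propagators frequencies $\omega_1+\omega_2=\omega$ with equal imaginary parts. Then

$$
\mathrm{Re}\,E_i\ge\sqrt{1-\rho^2/4+(\mathrm{Re}\,\omega_i)^2}.
$$

We also have $\theta\le S/2$ and $\sqrt{1-\rho^2/4}-\rho/2\ge\lambda$. So for $\theta\ge1$ and any fixed $k$,

$$
e^{\rho\theta}\int d\omega_1\,\big|e^{-E_1(\theta+t_1)-E_2(\theta+t_2)}\big|\lesssim \frac{e^{-\lambda S}}{\sqrt S\,(1+\sqrt\theta\,|\mathrm{Re}\,\omega|)^k}. \tag{A.4}
$$

By (A.2) and (A.3), the $1-\chi$ part of $\Pi_n$ is $O(M_n\delta_n\lambda^{-2n}\langle\omega\rangle^{-k})$.

Decay in $p$ follows by integrating by parts in $x_1$ and bounding the derivatives by Cauchy's inequality on discs of small fixed radius. This shifts $\theta$ and $|x_1|$ by a constant in polynomials with positive coefficients. A translation of $\theta$ in $\mathcal M_n$ absorbs the shift at the cost of a constant factor.

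**Short distances.** For $\theta\le2$, put $\phi^2=\theta^2+y^2$ in (2.3) and split the integral at $y=10$. This gives $G=G^<+G^>$, where we assign all of $G_0$ to $G^<$.

The series $w$ and $G^<$ converge for small $z$. The function $G^<$ has the Hadamard form $(\text{smooth})/|x|+\text{smooth}$ and decays like $e^{-|\tau|}$. The transforms of $\chi w(G^<)^2$ and $\chi wG^<$ therefore have the usual large-$P$ expansions, with terms and remainders of size $O(C^n)$ at order $z^n$.

The other part is analytic for $|x_1|,|x_2|\le3$, where

$$
|\gamma_n^>|\lesssim(2\pi)^{-2n}\int_{10}^\infty dy\,(y+C)^{2n-1}e^{-(y-2)\mathrm{Re}\,E}.
$$

After a smooth cutoff in $\theta$, every absolute moment of its Fourier transform is $O(g_n\lambda^{-2n})$. The corresponding supremum is larger by at most $\sqrt n$; in $G_a^>G_b^>$ we use the supremum for the smaller index.

By convolution, the terms containing $G^>$ give a multiple of $1/(P^2+4)$ plus $O(g_n\lambda^{-2n}\langle P\rangle^{-4})$. The total multiple is $g_n$, because $(wG^2/2)_n=g_n/4\pi|x|+O(1)$ as $x\to0$. This proves (A.1). For real $P$, the same bounds show that all short-distance terms other than $\chi G_0G_n^>$ sum to $O(g_{n-1})$.

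## B Expanding the logarithm

We use two elementary bounds, of a type familiar from the theory of factorially divergent series [13,14]:

$$
\sum_{\substack{j_1+\dots+j_k=n\\ j_i\ge1}}M_{j_1}\cdots M_{j_k}\le C^{k-1}M_{n-k+1},\qquad M_{n-i}\le(C/n)^{2i}M_n . \tag{B.1}
$$

The first holds for $k=2$ because the end terms dominate, and for all $k$ by induction. The second follows from Stirling's formula. Both remain true if $M_n$ is multiplied by fixed powers of $n$ and $\log(n+1)$.

**Contours.** Let $\Gamma_\rho$ be the real line, with $[-\rho,\rho]$ replaced by a semicircle. The integrands in (2.6) are even and meromorphic near the origin, in $\omega$ or in the radial variable at fixed direction. Their infrared finite parts are therefore integrals along $\Gamma_\rho$, with a factor $\frac12$ in the radial case. Ultraviolet finite parts may be taken term by term, since the logarithmic divergences cancel in the sum.

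To enlarge the contour we need to control the zeros of $\mathcal D_0$. Write

$$
\mathcal D_0=\frac A{4\pi}\big[\omega^2(1+Z)+p^2Z\big],\qquad Z=X^2+\frac1A .
$$

The representation $A=\int_0^1du/(1+X^2u^2)$ gives $\mathrm{Re}(1/A)\ge\min\{1,1+\mathrm{Re}X^2\}$ for $\mathrm{Re}X^2>-1$. Indeed, the sets $\{\mathrm{Re}(1/\zeta)\ge\text{const}>0\}$ are convex.

If $\omega\in\Gamma_\rho$ and $|p|\le\rho\le6/5$, then $\mathrm{Re}X^2\ge-18/25$, and so $\mathrm{Re}\,Z\ge-11/25>-\frac12$. Thus $|1+Z|>|Z|$, while $|\omega|\ge|p|$. Together with the large-$\omega$ behavior, this gives

$$
|\mathcal D_0|\gtrsim|P|^2\langle P\rangle .
$$

The same bound holds on the radial contour for small $\rho$.

**Nonlinear terms.** Let $d_n=\mathcal D_n/\mathcal D_0$. Since $K=P^2-z/4$ and $4\mu^2=4+z$,

$$
d_n=D(\Pi_n-g_nH)+d_n',\qquad
d_n'=\frac{-\frac14(\Phi^2)_{n-1}+(\omega^2-\frac12P^2)\Pi_{n-1}+\frac1{16}\Pi_{n-2}}{\mathcal D_0}.
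$$

By (A.1),

$$
|d_n|\lesssim\delta_n\lambda^{-2n}\big(M_n\langle P\rangle^{-2}+M_{n-1}|P|^{-2}\big).
$$

In a product $d_{j_1}\cdots d_{j_k}$ contributing to $L_n$, the largest index $j$ satisfies $\delta_j\le\sqrt k\,\delta_n$. By (B.1), the products with $k$ factors sum to at most

$$
C^k\delta_n\lambda^{-2n}\big(M_{n-k+1}\langle P\rangle^{-2}|P|^{2-2k}+M_{n-k}|P|^{-2k}\big).
$$

This is summable geometrically in $k$ when $|P|\ge\rho_0/n$, with $\rho_0$ a large constant. In that region

$$
|L_n|\lesssim\frac{M_n\delta_n}{\lambda^{2n}\langle P\rangle^{2}},\qquad
|L_n-d_n|\lesssim\frac{M_{n-1}\delta_n}{\lambda^{2n}\langle P\rangle^{2}|P|^{2}} . \tag{B.2}
$$

After adjusting the constants for finitely many $n$, these bounds also hold whenever $|P|\ge\frac12$.

In the three-dimensional integral of (2.6), choose $\rho=\rho_0/n$, so that $\lambda^{-2n}=O(1)$. Then $L_n-d_n$ contributes

$$
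O(M_{n-1}n^{-1/2}\log^2n)=O(g_nn^{-3/2+\varepsilon}).
$$

So does $d_n'$. By (A.1), it is $g_{n-1}$ times a fixed function, plus a term obeying the second bound in (B.2).

**Euler–Maclaurin terms.** For the $k$-th term put $j=n-1-k$ and $\alpha=k/(n-1)$, and choose

$$
\rho=\max\{6\alpha/5,\;2\rho_0/n\}.
$$

Then either $\lambda\ge1-\alpha$ or $\lambda^{-2j}=O(1)$. We extract $[p^{2k}]$ by Cauchy's formula on $|p|=\rho$ and use (B.2). For $j=0$ we apply the formula to $L_0(\omega,p)-L_0(\omega,0)$. The remaining ingredients are

$$
|\zeta_k|\lesssim\frac{(2k+1)!}{(2\pi)^{2k}},\qquad
\frac{(2k)!\,(2j)!}{(2n-2)!}\lesssim\sqrt{k+1}\;\alpha^{2k}(1-\alpha)^{2j},\qquad
\int_{\Gamma_\rho}\frac{\delta_n|d\omega|}{\langle\omega\rangle^2}\lesssim\frac{(k+1)\log n}{\sqrt n}.
$$

Together they bound the $k$-th term by a fixed power of $k+1$ times

$$
(5/6)^{2k}\,M_{n-1}\,n^{-1/2}\log n .
$$

The sum over $k$ is again $O(g_nn^{-3/2+\varepsilon})$. This proves (2.7).

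## C The linear term

The contribution of $\Pi_n$ to the integral in (2.7) is $\mathcal T[(wG^2/2)_n]$, where

$$
\mathcal T[F]=\text{f.p.}\int_{\mathbb R^2}\frac{|p|\,dp\,d\omega}{8\pi^2}\,D\int d^3x\;e^{i(\omega\tau+px_1)}F .
$$

For $F=F(\tau,\theta)$ let $\|F\|_\theta=\int d\omega\,\langle\omega\rangle|\hat F(\omega,\theta)|$, where the hat is the Fourier transform in $\tau$. We claim that

$$
\big|\mathcal T[(1-\chi)w_cF]\big|\lesssim\int_1^\infty\frac{d\theta}\theta\,\frac{(\theta/\pi)^{2c}}{c+1}\,\|F\|_\theta . \tag{C.1}
$$

To see this, split the azimuthal integral smoothly into the regions $|x_1|\ge\theta/4$ and $|x_1|\le\theta/2$. In the first, the bound $|\partial_p^kD|\lesssim|p|^{-k}\langle P\rangle$ implies that the transform of $|p|D$ in $p$ is $O(\langle\omega\rangle/x_1^2)$. In the second, the integrand is smooth on the scale $\theta$, which restricts $p$ to $O(1/\theta)$. In both cases the $p$-integral gives $O(\langle\omega\rangle/\theta^2)$, and (C.1) follows.

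**Discarding products.** By (C.1) and (A.4), the terms $(1-\chi)G_aG_bw_c$ are bounded by the integrand of $\mathcal M_n(\frac12)$ times $\theta^{-2}$, restricted to $\theta\ge1$. There are three cases.

- If $c\ge1$, the factor $\theta^{-2}$ lowers $c$ by one.
- If $c=0$ and $1\le b\le a$, it lowers $b$ by one at the cost of $(2+t_2)^2$. This is harmless, because $e^{-2a\xi_2}$ restricts $t_2$ to $O(1)$.
- For $G_0G_n$ in the region $\theta\ge n/10$, it supplies a factor $n^{-2}$.

By (A.3) these contributions total $O(n^{-1/2}M_{n-1})$, which is within the error of (2.7). At large distances only $G_0G_n$ with $\theta\le n/10$ remains.

**The propagator.** Since $\gamma_n(E,\theta)=E^{-2n}\gamma_n(1,E\theta)$, we can set $E=1$. Let $\psi=\gamma/J(\theta)$. Its coefficients are non-negative, because $u_+\ge\theta$ makes those of $\log[\mathcal J/J(\theta)]$ non-negative. For $\theta>0$ the wave equation becomes

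$$
-\psi''-\frac{\psi'}\theta+\psi=\frac14\Big(\frac z{\sin^2\sqrt z\,\theta}-\frac1{\theta^2}\Big)\psi=\sum_{k\ge1}v_kz^k\theta^{2k-2}\,\psi,
$$

with $0<v_k\lesssim k\pi^{-2k}$. For $n\ge1$ this gives

$$
\psi_n(\theta)=h_nI_0(\theta)-\int_0^\theta t\,dt\,\big[I_0(\theta)K_0(t)-K_0(\theta)I_0(t)\big]\sum_{k=1}^nv_kt^{2k-2}\psi_{n-k}(t).
$$

The bracket is non-negative, so $0\le\psi_n\le h_nI_0$. Insert this bound on the right, use $tK_0(t)I_0(t)\lesssim1$, and multiply by $J(\theta)$. With $h_0=1$ we find

$$
|\gamma_n-h_nI_0|\lesssim I_0\sum_{k\ge1}h_{n-k}\Big(\frac{1+\theta}\pi\Big)^{2k}.
$$

Since $h_{n-k}/h_n\lesssim(k+1)(\pi e/n)^{2k}$, it follows that

$$
\gamma_n(E,\theta)=h_nE^{-2n}I_0(E\theta)\Big[1+O\Big(\frac{(1+E\theta)^2}{n^2}\Big)\Big],\qquad E\theta\le\frac n5 . \tag{C.2}
$$

For $\theta\le n/10$, frequencies $|\omega'|>1$ make an exponentially small contribution to $G_n$. For $\theta\ge1$ this follows from (C.2) and the bound $\gamma_n(E,\theta)\le e^{-(E-\sqrt2)\theta}\gamma_n(\sqrt2,\theta)$. For $\theta\le1$ it follows from the short-distance bounds of Appendix A.

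For $|\omega'|\le1$ we Taylor expand as in (2.9). We use $\langle\omega'^4\rangle=O(n^{-2})$ and $\|\tau^kG_0\|_\theta\lesssim\theta^{k/2-1}e^{-\theta}$. For $\theta\ge1$ this yields

$$
\|G_0(G_n-G_n^\infty)\|_\theta\lesssim\frac{g_n\sqrt\theta}{n^2}\quad(\theta\le n/10),\qquad
\|G_0G_n^\infty\|_\theta\lesssim g_n\Big(\theta^{-3/2}+\frac{\theta^{-1/2}}n\Big).
$$

In (C.1), the first bound integrated up to $n/10$ and the second integrated beyond it both give $O(g_nn^{-3/2})$.

**Short distances.** By Appendix A, only $\chi G_0G_n^>$ matters. For $\theta\le3$, the difference $G_n^>-G_n^\infty$ is $O(g_nn^{-2})$ by (C.2), and each of its derivatives is $O(g_n)$. Both bounds hold up to powers of $\tau$, which $G_0$ absorbs.

The Landau–Kolmogorov interpolation inequality then bounds any fixed derivative by $O(g_nn^{-2+\varepsilon})$. The map $F\mapsto\mathcal T[\chi G_0F]$ is a distribution of finite order, so this difference is negligible. This completes the justification of (2.9).

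## D The Casimir series

At fixed $(\omega r,\nu)$, the formal series $\mathcal D$ factors into $\omega^2+\epsilon_\ell^2$ times an invertible series with polynomial coefficients. Only the first factor has a finite part in (2.2). Hence

$$
\sum_n\beta_nz^n=\frac r2\sum_\ell(2\ell+1)\,\epsilon_\ell ,
$$

with the sum zeta-regularized. Put $(r\epsilon_\ell)^2=(\nu^2-\frac14)V$. The condition $\mathcal D=0$ becomes

$$
(1-V)\Phi^2+\big[z(\nu^2-\tfrac14)(1-V)^2-(4+z)V\big]\,\Pi=0, \tag{D.1}
$$

where $\Pi$ is evaluated at $\omega^2=-z(\nu^2-\frac14)V$ and $p^2=z\nu^2$. At $z=0$ this equation has the simple root $V=\frac12$.

Let $|\nu|,|V|\le1$. Apply (A.1) with $\rho=k/n$, together with Cauchy's inequality and (B.1). The Taylor term of degree $2k$ in $\Pi_{n-k}$ then contributes $O((C/k)^{2k}M_n)$ at order $z^n$. The $n$-th coefficient of (D.1) is therefore $O(M_n)$.

By Lagrange inversion and (B.1), $[z^n]\sqrt V$ is also $O(M_n)$ for $|\nu|\le1$. It is a polynomial in $\nu^2$, so each of its coefficients is $O(M_n)$. The monomial $\nu^{2k}$ enters $\beta_n$ with the weight

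$$
\sum_\nu\nu^{2k+1}\sqrt{\nu^2-\tfrac14}=\sum_{i\ge0}\binom{1/2}{i}\Big(-\frac14\Big)^i\zeta\big(2i-2k-2,\tfrac12\big)=O(4^{-k}).
$$

The last estimate holds because $\zeta(2l,\frac12)$ vanishes for $l\le0$ and is $O(4^l)$ for $l>0$. Summing over $k$ gives $\beta_n=O(M_n)$, which is (4.4).
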